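\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\HH{{\mathbb{H}}}
\def\cP{{\mathcal{P}}}
\def\cT{{\mathcal{T}}}
\def\cK{{\mathcal{K}}}
\def\cU{{\mathcal{U}}}
\def\eps{{\varepsilon}}
\def\ol#1{{\overline{#1}}}
\def\ul#1{{\underline{#1}}}
\DeclareMathOperator{\graph}{graph}

\begin{document}
\title[The entire scalar curvature flow]{Existence, uniqueness and convergence of the entire scalar curvature flow in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy problem for the flow $\dot X=(H_2^{1/2}-1)N$ of entire spacelike hypersurfaces of negative scalar curvature in Minkowski space. The initial hypersurface need not be convex or complete, and no bound is imposed on its curvature. We only require its height to tend to infinity along a two-dimensional plane, uniformly in the remaining directions; this condition cannot be omitted. Exactly one solution keeps the domain of dependence fixed, and it exists for all time. It converges smoothly to a hypersurface of constant scalar curvature if the domain has at least three lightlike support hyperplanes, and it sinks to the boundary of the domain otherwise. In particular, every entire hypersurface whose scalar curvature is bounded above by a negative constant flows exponentially fast to one of constant scalar curvature.
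\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$ and let $\R^{n,1}$ be Minkowski space, with points $X=(x,x_{n+1})\in\R^n\times\R$ and Lorentzian product $\langle X,X\rangle=|x|^2-x_{n+1}^2$. An entire spacelike hypersurface is the graph of a smooth function $u:\R^n\to\R$ with $|Du|<1$. We write $H_1[u]$ and $H_2[u]$ for the first two elementary symmetric functions of its principal curvatures with respect to the future unit normal $N$, so that its scalar curvature is $-2H_2[u]$. We call $u$ \emph{admissible} when $H_1[u]$ and $H_2[u]$ are positive. Since $H_1$ cannot vanish where $H_2>0$, every entire spacelike hypersurface of negative scalar curvature is admissible, possibly after a time reversal. The hyperboloid with $H_2=1$ has radius
$$r_n=\sqrt{n(n-1)/2}.$$

Our subject is the flow $\dot X=(H_2^{1/2}-1)N$, introduced for entire hypersurfaces by Bayard \cite{Ba}. For graphs it reads
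\begin{equation}\label{flow}
\left\{\begin{array}{rcll}
\dot u&=&\sqrt{1-|Du|^2}\,\big(H_2[u]^{1/2}-1\big)&\mbox{ in }\R^n\times(0,T),\\
u(\cdot,0)&=&u_0&\mbox{ on }\R^n.
\end{array}\right.
\end{equation}
A \emph{solution} is continuous on $\R^n\times[0,T)$, and smooth and admissible for $t>0$.

The behaviour at infinity of a spacelike function $u$ is recorded by its \emph{null support function}
$$\varphi(y)=\sup_{x\in\R^n}\big(x\cdot y-u(x)\big)\in\R\cup\{+\infty\},\qquad y\in S^{n-1}.$$
We set
$$E_\varphi=\{\varphi<+\infty\},\qquad V_\varphi(x)=\sup_{y\in E_\varphi}\big(x\cdot y-\varphi(y)\big),\qquad D_\varphi=\{x_{n+1}>V_\varphi(x)\},$$
with $V_\varphi=-\infty$ if $E_\varphi$ is empty. When $u$ is bounded below, $D_\varphi$ is the domain of dependence of its graph. A solution is \emph{fixed at infinity} if the null support function of $u(\cdot,t)$ does not depend on $t$.

By a \emph{frame} we mean coordinates obtained from the given ones by an isometry preserving the time orientation. Our only hypothesis on the admissible function $u_0$ is that, in some frame,
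\begin{equation}\label{P}
u_0(x)\to+\infty\quad\mbox{as }x_1^2+x_2^2\to\infty,\mbox{ uniformly in }x_3,\dots,x_n.
\end{equation}

\begin{theorem}\label{thm existence}
Let $u_0:\R^n\to\R$ be a smooth admissible function satisfying (\ref{P}). Then (\ref{flow}) has a unique solution $u$ on $\R^n\times[0,+\infty)$ which is fixed at infinity. It satisfies
\begin{equation}\label{speed}
H_2[u]^{1/2}\leq1+\sqrt{\frac{r_n}{2t}},
\end{equation}
and it lies below every other solution with initial value $u_0$.
\end{theorem}

The long time behaviour depends only on the null support function.

\begin{theorem}\label{thm convergence}
Let $u$ be the solution of Theorem \ref{thm existence}, and $\varphi$ its null support function.
\begin{enumerate}[(i)]
\item Suppose that $E_\varphi$ has at least three points. Then $u(\cdot,t)$ converges in $C^\infty_{loc}(\R^n)$, as $t\to+\infty$, to an admissible solution $u_\infty$ of $H_2[u_\infty]=1$, which has null support function $\varphi$ and depends only on $\varphi$. If the future directed timelike segments from $\graph u_\infty$ to $\graph u_0$ have length at most $d_0$, then
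\begin{equation}\label{rate}
-r_n\,e^{1-t/r_n}\leq u(\cdot,t)-u_\infty\leq d_0\,e^{(d_0-t)/r_n}\quad\mbox{on }\R^n.
\end{equation}
\item Suppose that $E_\varphi$ has at most two points. Then $u(\cdot,t)\to V_\varphi$ locally uniformly.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $u_0$ be any smooth admissible function on $\R^n$ with $H_2[u_0]\geq\lambda^2$ for some $\lambda>0$. Then (\ref{P}) holds, the flow converges to a solution of $H_2[u_\infty]=1$, and (\ref{rate}) holds with $d_0=r_n/\lambda$.
\end{corollary}

\begin{remark}
In \cite[Theorem 1.4]{Ba}, the function $\varphi$ takes only the values $0$ and $+\infty$, and $E_\varphi$ is a union of arcs of circles not contained in a hyperplane. Moreover $u_0$ is strictly convex, lies between two given barriers, and satisfies $1\leq H_2[u_0]\leq k$, so that the flow is monotone. None of these hypotheses is needed here. The solution of \cite{Ba} stays between its barriers, hence is fixed at infinity. It is therefore the solution of Theorem \ref{thm existence}, and it converges exponentially fast.
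\end{remark}

\begin{remark}
Condition (\ref{P}) holds if $u_0$ is convex, and so always when $n=2$. It also holds if $E_\varphi$ has at least three points (Lemma \ref{three planes}). It cannot be omitted: for $n\geq4$ there is an admissible $u_0$ for which no solution fixed at infinity exists beyond time $1$ (Example \ref{ex collapse}).
\end{remark}

\begin{remark}
Uniqueness fails without a condition at infinity (Example \ref{ex translator}). A solution whose scalar curvature is bounded on bounded time intervals is fixed at infinity (Lemma \ref{past}). The hyperboloids show that the exponent $1/r_n$ in (\ref{rate}) is optimal.
\end{remark}

\begin{remark}
By uniqueness, an isometry preserving $\graph u_0$ and the time orientation preserves the whole flow. If a group of such isometries acts cocompactly on $\graph u_0$, Corollary \ref{cor} applies.
\end{remark}

We now place these results among earlier ones. Entire hypersurfaces of constant scalar curvature were constructed for the above special data in \cite{Ba}, for all data in dimension $n=2$ by Bonsante, Seppi and Smillie \cite{BSS1}, and for all data in every dimension by Bayard and Seppi \cite{BaSe}. We use this last result to identify the limit of the flow. For the mean curvature flow of entire spacelike graphs, long time existence is due to Ecker \cite{Ec}; see also \cite{Aa,LL}. To our knowledge, the published results on fully nonlinear flows of entire hypersurfaces concern convex initial data with controlled asymptotics: see \cite{BaSch} for the Gauss curvature, \cite{WX1,WX2} for other curvature functions, and \cite{LWY} for inverse flows. Compact hypersurfaces are treated in \cite{ACFM,En,Ge}.

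The local estimates of \cite{Ba} rest on two-sided bounds for $H_2$ and on a strictly convex auxiliary function, and neither is available here. We estimate in turn the distance to $\partial D_\varphi$, the gradient and the second fundamental form, without using any bound on $H_2$. A positive lower bound on $H_2$ comes last. Several ideas are borrowed. The Lorentzian distance is used as a cut-off by Cheng and Yau \cite{CY}, and the negative principal curvature which appears in the gradient estimate is exploited in \cite{Ba}. The second derivative estimate follows Urbas \cite{U} and Chou and Wang \cite{CW}. Indefinite quadratic auxiliary functions are used for the quadratic Hessian equation in \cite{MSY,Mo}. The comparison principle of \cite{BSS2} for constant mean curvature is proved by maximizing a Lorentzian distance, with the help of completeness. We double the variables instead, as in \cite{CIL}, in a frame adapted to an almost maximizing pair of points.

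The paper is organized as follows. Section \ref{sec null} collects facts on null support functions, and Section \ref{sec notation} contains the evolution equations. The barriers, the comparison principle and the auxiliary function are in Section \ref{sec barriers}. In Section \ref{sec bounded} we state the local estimates and solve the problem for a class of data with bounded geometry. The main theorems are deduced in Section \ref{sec proofs}. The local estimates are proved in Sections \ref{sec C1} and \ref{sec C2}. The appendix contains a gluing lemma and the two examples.

\section{The null support function of an entire spacelike hypersurface}\label{sec null}

We denote by $I^+$ and $J^+$ the timelike and causal futures. Let $\tau(Y,Z)=\sqrt{-\langle Z-Y,Z-Y\rangle}$ if $Z\in J^+(Y)$, and $\tau(Y,Z)=0$ otherwise. For two sets, $\tau(A,B)$ is the supremum of $\tau$ on $A\times B$. If $u,v$ are $1$-Lipschitz, then
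\begin{equation}\label{tau graphs}
\tau(\graph v,\graph u)\leq d\iff u(z)-v(y)\leq\sqrt{d^2+|z-y|^2}\ \mbox{ for all }y,z.
\end{equation}
In particular $u-v\leq\tau(\graph v,\graph u)$, and this last number vanishes if and only if $u\leq v$. A timelike line meets an entire spacelike hypersurface $\Sigma$ exactly once, so
\begin{equation}\label{triangle}
\tau(A,B)\leq\tau(A,\Sigma)+\tau(\Sigma,B).
\end{equation}
The null support function of a spacelike function $u$ is lower semicontinuous. As $u$ is $1$-Lipschitz, $\varphi(y)=\lim_{r\to+\infty}(r-u(ry))$, so $\varphi$ depends only on the values of $u$ outside a compact set.

\begin{lemma}\label{compact}
Let $\Sigma$ be the graph of a spacelike function $u$ with null support function $\varphi$. Then $\Sigma\subset D_\varphi$, and $J^+(K)\cap\Sigma$ is compact for every compact set $K\subset D_\varphi$.
\end{lemma}
\begin{proof}
We have $u\geq V_\varphi$, and the supremum defining $V_\varphi$ is attained when $E_\varphi\neq\emptyset$. Equality at some point would give $Du=y\in S^{n-1}$ there, which is impossible.

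The set $K$ is covered by finitely many sets $I^+(O)$ with $O\in D_\varphi$, so we may assume that $K$ is a point $(x_0,b)$. Suppose that $u(x_i)\geq b+|x_i-x_0|$, with $|x_i|\to\infty$ and $x_i/|x_i|\to y$. For every $x$,
$$u(x)\geq b+|x_i-x_0|-|x_i-x|\longrightarrow b+(x-x_0)\cdot y.$$
Thus $\varphi(y)\leq x_0\cdot y-b$ and $b\leq V_\varphi(x_0)$, a contradiction.
\end{proof}

\begin{lemma}\label{three planes}
If the graph of a $1$-Lipschitz function lies in the future of three spacelike or lightlike hyperplanes with linearly independent normals, the function satisfies (\ref{P}). This applies to $V_\varphi$ and to $u$ if $E_\varphi$ has at least three points. It also applies to every convex admissible function.
\end{lemma}
\begin{proof}
Take future directed normals. Choose a frame in which they span $\R e_1+\R e_2+\R e_{n+1}$ and their sum is parallel to $e_{n+1}$. The hyperplanes are then the graphs of three affine functions of $(x_1,x_2)$ whose gradients form a triangle with $0$ in its interior. This gives (\ref{P}). Three distinct lightlike directions are linearly independent. For a convex admissible function the Gauss map has rank at least $2$, and we may use three tangent hyperplanes.
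\end{proof}

We will use the following existence result, rescaled to our normalization.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{BaSe}}]\label{BS}
Let $\varphi:S^{n-1}\to\R\cup\{+\infty\}$ be lower semicontinuous and finite at three points at least. There is a smooth admissible function $u_\infty$ on $\R^n$ with $H_2[u_\infty]=1$ and with null support function $\varphi$.
\end{theorem}

Finally, let $\rho>0$ be a spacelike function of $(x_2,\dots,x_n)$. The graph of $\sqrt{x_1^2+\rho^2}$ is invariant under the boosts of the $(x_1,x_{n+1})$-plane. Computing at $x_1=0$, we see that it is spacelike, and that its principal curvatures are
\begin{equation}\label{boost}
\frac{1}{\rho\sqrt{1-|D\rho|^2}}\quad\mbox{and those of the graph of $\rho$ in }\R^{n-1,1}.
\end{equation}

\section{Notation and evolution equations}\label{sec notation}

\subsection{Notation}
We write $\Sigma_t$ for the graph of $u(\cdot,t)$, with metric $g_{ij}$, connection $\nabla$, second fundamental form $h_{ij}$ and principal curvatures $\kappa_1\geq\dots\geq\kappa_n$. We set $H=H_1$, $F=H_2^{1/2}$ and $\nu=-\langle N,e_{n+1}\rangle=(1-|Du|^2)^{-1/2}$.

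The symmetric matrices with $H_1>0$ and $H_2>0$ form an open convex cone $\Gamma$. It is stable under the addition of nonnegative matrices, and $F$ is concave and increasing on it. Its derivative is $F^{ij}=(Hg^{ij}-h^{ij})/2F$. In an orthonormal basis $e_1,\dots,e_n$ of principal directions, $0<F^{11}\leq\dots\leq F^{nn}$. We set
$$\cT=\sum_iF^{ii}=\frac{(n-1)H}{2F},\qquad Q=\sum_iF^{ii}\kappa_i^2.$$

\begin{lemma}
On $\Gamma$ we have $|\kappa_i|<H$, $F\leq r_nH/n$, and
\begin{gather}
\cT\geq1,\qquad F^{11}\cT\geq\frac14,\qquad F^{22}\geq\frac{\cT}{4n},\label{alg1}\\
Q\geq\frac{F^2}{r_n},\qquad Q\cT\geq\frac{H^2}{4},\label{alg2}\\
F^{ij,kl}\xi_{ij}\xi_{kl}\leq-\frac1F\sum_{i\geq2}\xi_{1i}^2\quad\mbox{for every symmetric matrix }\xi.\label{alg3}
\end{gather}
\end{lemma}
\begin{proof}
We have $\sum\kappa_i^2=H^2-2F^2$. Hence $|\kappa_i|<H$, $\kappa_2\leq H/\sqrt2$, and $H-\kappa_1\geq(H^2-\kappa_1^2)/2H\geq F^2/H$. Together with Maclaurin's inequality $F\leq r_nH/n$, this gives (\ref{alg1}). Newton's inequalities give $3H_3\leq\frac{n-2}{n}H_1H_2$ on $\Gamma$. So $2FQ=H_1H_2-3H_3\geq\frac2nHF^2$, that is $Q\geq HF/n$, and (\ref{alg2}) follows. The off-diagonal entries of $\xi$ contribute $-F^{-1}\sum_{i<j}\xi_{ij}^2$ to the left side of (\ref{alg3}), and the diagonal part contributes a nonpositive amount by concavity.
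\end{proof}

\subsection{Evolution equations}
We parametrize the flow by $\dot X=(F-1)N$ and set $\cP=\frac{d}{dt}-F^{ij}\nabla_i\nabla_j$. The standard formulas $\dot g_{ij}=2(F-1)h_{ij}$, $\dot N=\nabla F$, $\nabla_i\nabla_jX=h_{ij}N$ and Simons' identity give (see \cite[Section 5]{Ba})
\begin{gather}
\cP F=(1-F)Q,\qquad\cP N=-QN,\qquad\cP\nu=-Q\nu,\label{ev F}\\
\cP h^i_j=F^{kl,pq}\nabla^ih_{kl}\nabla_jh_{pq}+h^i_kh^k_j-Qh^i_j,\label{ev h}\\
\cP f=-df(N)-F^{ij}D^2f(e_i,e_j)\quad\mbox{for a function $f$ on }\R^{n,1}.\label{ev f}
\end{gather}
Fix a point $O$, and set $\rho=-\langle X-O,X-O\rangle$ and $s=-\langle X-O,N\rangle$. Let $X^\top$ be the tangential part of $X-O$. Then $|X^\top|^2=s^2-\rho$, $\nabla\rho=-2X^\top$, $\nabla s=-h(X^\top)$, and
\begin{equation}\label{ev s}
\cP\rho=2\cT-2s,\qquad\cP s=2F-1-Qs.
\end{equation}
We will often use the identity $\cP\log f=\cP f/f+F^{ij}f_if_j/f^2$.

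\section{The barriers and the comparison principle}\label{sec barriers}

In Sections \ref{sub hyperboloids} and \ref{sub comparison} we allow the curvature to lie in the closure $\ol\Gamma$. We assume that the initial hypersurface of every solution is spacelike and lies in the future of some spacelike hyperplane. This follows from (\ref{P}), since $u_0$ is $1$-Lipschitz.

\subsection{The hyperboloids}\label{sub hyperboloids}

\begin{lemma}\label{past}
Let $u$ be a solution on $[0,T)$.
\begin{enumerate}[(i)]
\item We have $u(\cdot,t)\geq u_0-t$, and $\tau(\Sigma_{t_2},\Sigma_{t_1})\leq t_2-t_1$ for $0\leq t_1\leq t_2<T$.
\item If $F\leq\mu(t)$, where $\mu$ is integrable on compact subsets of $[0,T)$, then $u$ is fixed at infinity.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first claim follows from $\dot u\geq-\sqrt{1-|Du|^2}\geq-1$. For the second, use a frame in which $u_0$ is bounded below. Fix $z\in\R^n$ and $\eps>0$, and let $\theta(t)=\eps+(1+\eps)(t-t_1)$. The function
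$$u(x,t)-u(z,t_1)+\sqrt{\theta(t)^2+|x-z|^2}$$
is positive at $t=t_1$, and tends to $+\infty$ with $|x|$, uniformly for $t\leq t_2$. At a first zero we would have $\sqrt{1-|Du|^2}=\theta/\sqrt{\theta^2+|x-z|^2}$. Its time derivative would then be at least $\eps\sqrt{1-|Du|^2}>0$, which is absurd. So it stays positive. Let $\eps\to0$ and use (\ref{tau graphs}).

(ii) We have $|\dot u|\leq(1+\mu)\sqrt{1-|Du|^2}$. So $u(\cdot,t)-u_0$ is bounded, and the set where the null support function $\varphi_t$ is finite does not depend on $t$. For $y$ in this set, let
$$m_\eps(t)=\min_x\big(u(x,t)-x\cdot y+\eps\sqrt{1+|x|^2}\big).$$
At a minimum point $|Du-y|\leq\eps$, hence $1-|Du|^2\leq2\eps$. Thus $|m_\eps'|\leq(1+\mu)\sqrt{2\eps}$ almost everywhere. Since $m_\eps(t)\to-\varphi_t(y)$ as $\eps\to0$, the claim follows.
\end{proof}

\begin{lemma}\label{future}
Let $u$ be a solution on $[0,T)$, fixed at infinity, and let $O\in D_\varphi$. For $T'<T$, the sets $J^+(O)\cap\Sigma_t$, $t\leq T'$, lie in a fixed compact set. Moreover
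\begin{equation}\label{R bounds}
\tau(O,\Sigma_t)\leq\max\big(\tau(O,\Sigma_0),r_n\big),\qquad\tau(\Sigma_0,\Sigma_t)\leq\sqrt{2r_nt},
\end{equation}
and $\limsup_{t\to+\infty}\tau(O,\Sigma_t)\leq r_n$ if $T=+\infty$.
\end{lemma}
\begin{proof}
Take $O$ as the origin, and choose $\eps>0$ such that $O'=-\eps e_{n+1}\in D_\varphi$. By (\ref{triangle}) and Lemmas \ref{compact} and \ref{past}, we have $\tau(O',\Sigma_t)\leq\tau(O',\Sigma_{T'})+T'<+\infty$ for $t\leq T'$. Since $\tau(O',X)^2\geq2\eps x_{n+1}$ on $J^+(O)$, the first claim follows.

Let $R(t)$ solve $\dot R=r_n/R-1+\eps$, with $R(0)=\tau(O,\Sigma_0)+\eps$. The function $u-\sqrt{R^2+|x|^2}$ is negative at $t=0$, and negative outside a compact set for $t\leq T'$. At a first zero we would have $F-1\geq\dot R$ and $\kappa_i\leq1/R$, hence $F\leq r_n/R$. This is a contradiction. Letting $\eps\to0$, we see that $\tau(O,\Sigma_t)$ is bounded by the solution of $\dot R=r_n/R-1$ with the same initial value. This solution tends monotonically to $r_n$, and satisfies $(R^2)'\leq2r_n$. For the second inequality in (\ref{R bounds}), take $O\in\Sigma_0$.
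\end{proof}

\subsection{The comparison principle}\label{sub comparison}

\begin{lemma}\label{two points}
Let $d>0$. Consider a sequence of pairs of spacelike functions $u,v$ with curvature in $\ol\Gamma$, evaluated at points $z$ and $y$ respectively. Suppose that $Du\to0$, $Dv\to0$, and that for all $\zeta,\zeta'\in\R^n$
\begin{equation}\label{hessians}
D^2u(\zeta,\zeta)-D^2v(\zeta',\zeta')\leq\frac1d|\zeta-\zeta'|^2+o(1)\big(|\zeta|^2+|\zeta'|^2\big).
\end{equation}
Then, along a subsequence, $F[u]$ tends to a number $a\in[0,r_n/d]$, and
$$\liminf F[v]\geq\frac{a}{1-ad/r_n}\in[0,+\infty].$$
\end{lemma}
\begin{proof}
Taking $\zeta'=0$ gives $D^2u\leq1/d+o(1)$. Since $|\kappa_i|\leq H$, a subsequence of $D^2u$ converges to some $A\in\ol\Gamma$ with $A\leq1/d$. Let $a=F(A)$. We may assume that $a>0$. For $0<\sigma<d$, the matrix $A_\sigma=A(1-\sigma A)^{-1}$ satisfies $A_\sigma\geq A$, so it belongs to $\Gamma$. With $\zeta=(1-\sigma A)^{-1}\zeta'$ we have
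$$A(\zeta,\zeta)-\frac1d|\zeta-\zeta'|^2\geq A(\zeta,\zeta)-\frac1\sigma|\zeta-\zeta'|^2=A_\sigma(\zeta',\zeta').$$
Thus $D^2v\geq A_\sigma-o(1)$, and $\liminf F[v]\geq F(A_\sigma)$. Now $\frac{d}{d\sigma}A_\sigma=A_\sigma^2$. By (\ref{alg2}), $\frac{d}{d\sigma}F(A_\sigma)\geq F(A_\sigma)^2/r_n$, and so $1/F(A_\sigma)\leq1/a-\sigma/r_n$. Let $\sigma\to d$.
\end{proof}

\begin{proposition}\label{comparison}
Let $u,v$ be solutions on $[0,T)$, with $u$ fixed at infinity. Set $d(t)=\tau(\graph v(\cdot,t),\graph u(\cdot,t))$ and suppose that $d(0)<+\infty$. Then $d(t)\leq d(0)$. If $u$ or $v$ is stationary, then $d(t)\leq d(0)\,e^{(d(0)-t)/r_n}$.
\end{proposition}
\begin{proof}
By (\ref{triangle}) and Lemmas \ref{past} and \ref{future},
\begin{equation}\label{d finite}
d(t)\leq t+d(0)+\sqrt{2r_nt}.
\end{equation}
Set $G=0$ in general, and $G(\theta)=-\theta/(r_n+\theta)$ if one of the solutions is stationary. It is enough to prove that $d\leq\theta$ on $[0,T']$, for every $T'<T$ and every positive $C^1$ function $\theta$ with $\theta(0)>d(0)$ and $\theta'>G(\theta)$. Indeed, $r_n\log\theta+\theta+t$ is constant along the positive solutions of $\theta'=-\theta/(r_n+\theta)$.

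Suppose that $\mu=\sup_{[0,T']}(d-\theta)>0$. This number is finite by (\ref{d finite}). Replace $\theta$ by $\theta+\mu$. Since $G$ is nonincreasing, we still have $\theta'>G(\theta)$. Now $\sup(d-\theta)=0$, and $d-\theta\leq-\mu$ near $t=0$.

Given a small $\delta>0$, choose a time $t_\delta$ and points $Y,Z$ on the graphs of $v(\cdot,t_\delta)$ and $u(\cdot,t_\delta)$ such that $\tau(Y,Z)>\theta(t_\delta)-\delta$. Take a frame in which $Y=0$ and $Z$ lies on the time axis, and write both solutions as graphs in this frame. They still solve (\ref{flow}). By (\ref{tau graphs}),
$$\Psi(z,y,t)=u(z,t)-v(y,t)-\sqrt{\theta(t)^2+|z-y|^2}$$
is nonpositive, and $\Psi(0,0,t_\delta)>-\delta$. Hence $\Psi-\sqrt\delta(|z|^2+|y|^2)$ attains its maximum on $\R^{2n}\times[0,T']$, at a point where $\Psi>-\delta$ and $|z|^2+|y|^2\leq\sqrt\delta$. The time of this point stays away from $0$ as $\delta\to0$, because $d-\theta\leq-\mu$ near $t=0$. Along a subsequence it tends to some $t_*>0$.

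At these maximum points $Du\to0$ and $Dv\to0$, inequality (\ref{hessians}) holds with $d=\theta(t_*)$, and $\dot u-\dot v\geq\theta'(t_*)+o(1)$. With $a$ as in Lemma \ref{two points}, we obtain
$$\theta'(t_*)\leq a-\liminf F[v]\leq0.$$
If $F[v]\equiv1$, the lemma gives $a\leq r_n/(r_n+d)$. If $F[u]\equiv1$, it gives $\liminf F[v]\geq1+d/r_n$. In all cases $\theta'(t_*)\leq G(\theta(t_*))$, a contradiction.
\end{proof}

The next statement requires no control of the initial distance.

\begin{proposition}\label{limsup}
Let $u(\cdot,t)$, $t>0$, be a smooth family of admissible functions with $\dot u\leq\sqrt{1-|Du|^2}\,(F[u]-1)$, and suppose that $\ol u=\limsup_{t\to+\infty}u(\cdot,t)$ is finite. Let $v$ be admissible, with $F[v]\leq1$. If $d=\tau(\graph v,\graph\ol u)$ is finite, then $\ol u\leq v$.
\end{proposition}
\begin{proof}
A point $X$ lies strictly below $\graph\ol u$ if and only if some point of $I^+(X)$ lies below $\Sigma_t$ for arbitrarily large $t$. So this graph does not depend on the frame.

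Suppose that $d>0$. Given a small $\delta>0$, choose a frame in which $v(0)=0$ and $\ol u(0)>d-\delta$. Let $\Psi=u(z,t)-v(y)-\sqrt{d^2+|z-y|^2}$. The functions $u(\cdot,t)$ are $1$-Lipschitz, so $\Psi\leq\delta$ for $|z|,|y|\leq1$ and $t$ large. Also $\Psi(0,0,t_\delta)>-\delta$ for some arbitrarily large $t_\delta$. Hence
$$\Psi-\sqrt\delta\big(|z|^2+|y|^2+(t-t_\delta)^2\big)$$
has a local maximum at a point where $|z|^2+|y|^2+(t-t_\delta)^2\leq2\sqrt\delta$. As $\delta\to0$, the hypotheses of Lemma \ref{two points} hold at these points, and $\dot u\to0$. Thus $a\geq1$ and $\liminf F[v]>1$, a contradiction.
\end{proof}

\subsection{Construction of an auxiliary function}

\begin{lemma}\label{eta}
Let $\ul u$ be a $1$-Lipschitz function satisfying (\ref{P}) in the given frame. Let $K_0$ be a compact subset of $\{x_{n+1}\geq\ul u(x)\}$, and $M>0$. There are a smooth function $\eta$ on $\R^{n,1}$, a compact set $\cK\supset K_0$ and a constant $c_0>0$ with the following properties. We have $\eta\geq0$ on $\cK$ and $\eta\geq M$ on $K_0$. If $\Sigma$ is an admissible graph lying above $\graph\ul u$, then $\eta=0$ on the boundary of $\Sigma\cap\cK$ in $\Sigma$, and on $\Sigma\cap\cK$
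\begin{gather}
|\nabla\eta|\leq-d\eta(N)\leq|\nabla\eta|+2,\qquad\nu/4\leq-d\eta(N)\leq2\nu,\label{eta1}\\
F^{ij}D^2\eta(e_i,e_j)\geq c_0\cT.\label{eta2}
\end{gather}
Any constant in $[0,1]$ may be added to $\eta$, if $\cK$ is changed accordingly.
\end{lemma}
\begin{proof}
Consider the quadratic forms
$$A(X)=x_1^2+x_2^2+x_{n+1}^2,\qquad B(X)=A(X)-\frac1{8n}\langle X,X\rangle.$$
Set $b=\max_{K_0}x_{n+1}+M+1$. By (\ref{P}), there is $\Lambda\geq|b|+2$ such that $A\leq\Lambda^2$ on the set $\{\ul u(x)\leq x_{n+1}\leq b+2\}$. For $c\in[0,1]$ and a small $\delta>0$, define
$$\eta=b+c-x_{n+1}+\delta B,\qquad\cK=\{\ul u(x)\leq x_{n+1}\leq b+2,\ \eta\geq0\}.$$
Let $x''=(x_3,\dots,x_n)$, so that $B\leq2A-|x''|^2/8n$. If $2\delta\Lambda^2<1$, then $\cK$ does not meet $\{x_{n+1}=b+2\}$, and $\delta|x''|^2\leq16n\Lambda$ on $\cK$. So $\cK$ is compact, and $\eta$ vanishes on the boundary of $\Sigma\cap\cK$. For $\delta$ small, $\eta\geq M$ on $K_0$.

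The Euclidean norm of $\delta\,DB$ on $\cK$ is $O(\sqrt\delta)$, so we may assume that it is at most $1/2$. Then $-9/4\leq\langle D\eta,D\eta\rangle<0$. Inequalities (\ref{eta1}) follow from $|\nabla\eta|^2=d\eta(N)^2+\langle D\eta,D\eta\rangle$, and from the fact that the Euclidean norm of $N$ is at most $\sqrt2\,\nu$.

On a tangent space of $\Sigma$ the form $A$ is nonnegative, and $A\geq g$ on the $2$-plane $\{x''=0\}$ of this tangent space. So $A$ has two eigenvalues at least $1$ with respect to $g$. By (\ref{alg1}),
$$F^{ij}A(e_i,e_j)\geq F^{11}+F^{22}\geq\cT/4n.$$
This gives (\ref{eta2}), with $c_0=\delta/4n$.
\end{proof}

It is important that $c_0$ does not depend on the gradient of $\Sigma$. By (\ref{ev f}), along the flow,
\begin{equation}\label{ev eta}
\cP\eta\leq-d\eta(N)-c_0\cT\leq2\nu-c_0\cT\quad\mbox{on }\Sigma_t\cap\cK.
\end{equation}

\section{The flow of hypersurfaces with bounded geometry}\label{sec bounded}

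\subsection{The local estimates}
The following theorem is proved in Sections \ref{sec C1} and \ref{sec C2}. For a solution $u$ fixed at infinity, we write $V^u$ for the corresponding function $V_\varphi$.

\begin{theorem}\label{local}
Let $T<+\infty$. Let $\cU$ be a family of solutions on $[0,T)$ which are fixed at infinity, and smooth and admissible up to $t=0$. Suppose that the following hold uniformly in $u\in\cU$.
\begin{enumerate}[(a)]
\item We have $u\geq\ul u$, where $\ul u$ is $1$-Lipschitz and satisfies (\ref{P}) in the given frame.
\item On each ball of $\R^n$, the function $u(\cdot,0)$ is bounded above, and the functions $F[u(\cdot,0)]$ and $u(\cdot,0)-V^u$ have positive lower bounds.
\item For each compact set $K\subset\R^{n,1}$ and each $\sigma>0$, the numbers $\tau(O,\graph u(\cdot,0))$ are bounded for $O\in K\cap\{x_{n+1}\geq V^u(x)+\sigma\}$.
\end{enumerate}
Then, for each ball $B$ and each $t_1>0$, the functions $1-|Du|^2$ and $F[u]$ have positive lower bounds on $B\times[t_1,T)$, and $u$ and all its derivatives are bounded there, uniformly in $u\in\cU$.
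\end{theorem}

\subsection{The model hypersurfaces}
We say that an admissible hypersurface has \emph{bounded geometry} if it is complete, $F$ has a positive lower bound, and $h$ and all its covariant derivatives are bounded. Recall that a complete spacelike hypersurface is an entire graph.

Let $\Omega\subset\R^{n,1}$ be a compact convex set whose support function $\omega(Z)=\max_{X\in\Omega}\langle X,Z\rangle$ is smooth away from the origin. The maximum is attained at the Lorentzian gradient $Y(Z)$ of $\omega$. Let $\HH^n$ be the set of future unit vectors. For $r>0$ set
$$S=\{Y(N)+rN:\ N\in\HH^n\}.$$
A frame is \emph{adapted} to $N$ if its origin is $Y(N)$ and $e_{n+1}=N$.

\begin{lemma}\label{model}
\begin{enumerate}[(i)]
\item $S$ has bounded geometry. It is the graph of a function $\Phi$ with null support function $\psi(y)=\omega(y,1)$.
\item There is $R$ such that, in every adapted frame, $|x|-R\leq V_\psi\leq|x|$.
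\item Every $Z\in D_\psi$ can be written $Z=Y(N)+\sigma(Z)N$. The function $\sigma$ is continuous, increases towards the future, equals $r$ on $S$, and satisfies $\sigma(Z)\geq\tau(\Omega,Z)$ on $I^+(\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The unit normal of $S$ at $Y(N)+rN$ is $N$. The inverse of its curvature endomorphism is $r+W$, where $W\geq0$ is the restriction of $D^2\omega(N)$ to $T_N\HH^n$. The covariant derivatives of $W$ on $\HH^n$ are combinations of terms $D^l\omega(N)(v_1,\dots,v_l)$ with $l\geq2$, where each $v_i$ is $N$ or a unit vector orthogonal to $N$. Each $v_i$ can be written $aN+v'$, with $|a|\leq1$ and $v'$ horizontal of length at most $1$. By homogeneity, $D^l\omega(N)(N,\cdot)=(2-l)D^{l-1}\omega(N)$, which vanishes for $l=2$, and $D^l\omega(N)$ is bounded in Euclidean norm. So $W$ and its covariant derivatives are bounded. The metric of $S$ is that of $\HH^n$ deformed by $(r+W)^2$, so $S$ has bounded geometry. Finally $\langle Y(N)+rN,(y,1)\rangle\leq\omega(y,1)$, with equality in the limit as $N$ tends to infinity along a geodesic in the direction $(y,1)$.

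(ii) Suppose that $W\leq R$, and use an adapted frame. The function $f(s)=\omega(y\sinh s,\cosh s)$ satisfies $f(0)=f'(0)=0$ and $0\leq f''-f\leq R$. Hence $0\leq f\leq R(\cosh s-1)$. Letting $s\to+\infty$ gives $0\leq\psi\leq R$.

(iii) For $Z\in D_\psi$, the homogeneous function $\omega(N)-\langle Z,N\rangle$ is positive on future lightlike vectors. So it has a minimum $\sigma(Z)$ on $\HH^n$, and at a minimum point $Z=Y(N)+\sigma(Z)N$. The function $\sigma$ is concave, hence continuous, and it increases towards the future. If $X\in\Omega$ and $Z\in I^+(X)$, then $\omega(N)-\langle Z,N\rangle\geq-\langle Z-X,N\rangle\geq\tau(X,Z)$. If $Z=Y(N_0)+rN_0$, this gives $\sigma(Z)\geq r$, and $N=N_0$ gives equality.
\end{proof}

\subsection{Long time existence}

\begin{proposition}\label{bounded flow}
Let $w\geq\Phi$ be a smooth admissible function, equal to $\Phi$ outside a compact set. The flow starting from $w$ has a solution on $[0,+\infty)$ which is smooth up to $t=0$, is fixed at infinity, and satisfies (\ref{speed}).
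\end{proposition}
\begin{proof}
Write the hypersurfaces close to a given one of bounded geometry as normal graphs over it. The flow becomes a fully nonlinear equation with uniformly parabolic linearization, on a manifold of bounded geometry. Linear Schauder theory \cite{Am} and the inverse function theorem, as in \cite[Chapter 8]{Lu}, give a solution with uniformly bounded geometry, for a time which depends only on the initial bounds. Such a solution is fixed at infinity by Lemma \ref{past}, and unique by Proposition \ref{comparison}.

Let $[0,T)$ be the maximal interval on which the solution $u$ starting from $w$ exists, with uniformly bounded geometry on compact subintervals. The maximum principle applies to bounded functions on these subintervals. Where $F>1$, (\ref{ev F}) and (\ref{alg2}) give $\cP(F-1)\leq-(F-1)^3/r_n$, and (\ref{speed}) follows.

Suppose that $T<+\infty$. We apply Theorem \ref{local} to the family obtained by writing this one solution in all adapted frames. Condition (a) holds with $\ul u=|x|-R$.

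On $\graph w$ we have $r\leq\sigma\leq\sigma_0$ for some $\sigma_0$. Let $Z=Y(N)+\sigma N$ be a point of this graph. By Lemma \ref{model} (ii), the closure of $D_\psi$ lies in $J^+(Y(N)-RN)$. The reverse triangle inequality gives $\tau(O,Z)\leq R+\sigma_0$ for all $O\in\ol{D_\psi}$. This proves (c), and shows that $w\leq|x|+R+\sigma_0$ in every adapted frame.

Fix an adapted frame, so that $x_{n+1}\geq0$ on $\Omega$. Write $(x,w(x))=Y(N')+\sigma N'$, and let $\nu'$ be the last coordinate of $N'$. Then $w(x)\geq\sigma\nu'$, and for every $y\in S^{n-1}$,
$$w(x)-x\cdot y+\psi(y)\geq-\sigma\langle N',(y,1)\rangle\geq\frac{\sigma}{2\nu'}\geq\frac{r^2}{2w(x)}.$$
So $w-V_\psi\geq r^2/2w$. Since $F[w]$ has a positive lower bound, (b) holds.

By Lemma \ref{model} (iii), each point of $\Sigma_t\subset D_\psi$ lies on the time axis of an adapted frame. Theorem \ref{local} therefore shows that the geometry of $\Sigma_t$ is bounded uniformly for $t\in[T/2,T)$. Restarting the flow at a time close to $T$ contradicts maximality.
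\end{proof}

\section{Existence of the entire flow, and convergence}\label{sec proofs}

\subsection{Proof of Theorem \ref{thm existence}}
Uniqueness and minimality follow from Proposition \ref{comparison}, with $d(0)=0$. We prove existence, in a frame in which (\ref{P}) holds.

Choose compact convex sets $\Omega_j\subset D_\varphi$ with smooth support functions, such that each compact subset of $D_\varphi$ lies in $\Omega_j$ for $j$ large; see \cite[Section 3.4]{Sch}. Let $\Phi_j$ be the function given by Lemma \ref{model} for $\Omega_j$ and $r=1/j$. Its graph lies in $I^+(\Omega_j)$. By Lemma \ref{compact}, the set $\{u_0\geq\Phi_j-\eps\}$ is compact for $\eps$ small. Lemma \ref{gluing} then provides smooth admissible functions $u_0^j$, and numbers $0<\eps_j\leq1/j$, such that
$$\max(u_0,\Phi_j)\leq u_0^j\leq\max(u_0,\Phi_j)+\eps_j.$$
Moreover $u_0^j=u_0$ where $u_0\geq\Phi_j+\eps_j$, and $u_0^j=\Phi_j$ outside a compact set.

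Let $K\subset D_\varphi$ be compact. By Lemma \ref{model} (iii), for $j$ large, $J^+(K)$ lies strictly above the graph of $\Phi_j+2\eps_j$. Hence
\begin{equation}\label{same}
J^+(K)\cap\graph u_0^j=J^+(K)\cap\graph u_0\quad\mbox{for $j$ large}.
\end{equation}
In particular $u_0^j=u_0$ on any given ball for $j$ large.

Let $u^j$ be the solution starting from $u_0^j$ given by Proposition \ref{bounded flow}. Fix $T<+\infty$. We check the hypotheses of Theorem \ref{local} for the family $(u^j)$; any finite subfamily satisfies (b) and (c), so we may take $j$ large. Condition (a) holds with $\ul u=u_0-T$. We have $V_\varphi\leq V^{u^j}\leq\Phi_j$. Condition (b) holds because, on a given ball, $u_0^j=u_0$ and $u_0-\Phi_j$ has a positive lower bound for $j$ large. Condition (c) follows from (\ref{same}) and Lemma \ref{compact}.

So a subsequence converges in $C^\infty_{loc}(\R^n\times(0,+\infty))$ to an admissible solution $u$ of the equation, which satisfies (\ref{speed}). Lemmas \ref{past} and \ref{future} give $u_0-t\leq u\leq u_0+\sqrt{2r_nt}$, so $u$ takes the initial value $u_0$. By (\ref{speed}) and Lemma \ref{past} (ii), $u$ is fixed at infinity.\qed

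\subsection{Proof of Theorem \ref{thm convergence}}
Let $\ol u=\limsup_{t\to+\infty}u(\cdot,t)$. By Lemma \ref{future} and (\ref{tau graphs}), either $\ol u\equiv-\infty$, or $\ol u$ is finite and
\begin{equation}\label{ubar}
\tau(D_\varphi,\graph\ol u)\leq r_n.
\end{equation}
Also $u>V_\varphi$. Since the functions $u(\cdot,t)$ are $1$-Lipschitz, pointwise convergence implies locally uniform convergence.

\emph{The case of at most two points.} If $E_\varphi$ has at most one point, $D_\varphi$ is the whole space or a half-space with lightlike boundary. Every point of $D_\varphi$ is then the future end of timelike segments of $D_\varphi$ of any length. So (\ref{ubar}) gives $\ol u\leq V_\varphi$.

If $E_\varphi$ has two points, choose a frame in which $V_\varphi=|x_1|$. For $0<\eps\leq1/2$ let
\begin{equation}\label{wedge barrier}
v_\eps=\sqrt{x_1^2+\rho^2},\qquad\rho=\eps\sqrt{M^2+x_2^2+\dots+x_n^2}.
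\end{equation}
We have $|D\rho|\leq\eps$ and $0<D^2\rho\leq\eps^2/\rho$. By (\ref{boost}), $v_\eps$ is admissible and $H_2[v_\eps]\leq C(n)\eps^2/\rho^2\leq C(n)/M^2$. Fix $M$ so that this is at most $1$. The graph of $v_\eps$ lies in $D_\varphi$, so (\ref{ubar}) and Proposition \ref{limsup} give $\ol u\leq v_\eps$. Letting $\eps\to0$ proves (ii).

\emph{The case of at least three points.} Let $u_\infty$ be given by Theorem \ref{BS}, and let $\Sigma_\infty$ be its graph. It is a stationary solution. By Lemma \ref{future},
$$\tau(\Sigma_0,\Sigma_\infty)\leq\tau(D_\varphi,\Sigma_\infty)\leq r_n.$$
Proposition \ref{comparison} then gives the first inequality in (\ref{rate}), with no assumption on $d_0$. With the roles of the two solutions exchanged, it gives the second one. By (\ref{ubar}) and Proposition \ref{limsup}, $\ol u\leq u_\infty$ in all cases. So $u(\cdot,t)\to u_\infty$ locally uniformly.

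To prove smooth convergence, use a frame in which $\ul u=V_\varphi$ satisfies (\ref{P}). Let $B$ be a ball. For $t$ large, the part of $\Sigma_t$ over $B$ stays in a compact subset of $D_\varphi$. Proposition \ref{prop gradient}, applied on the intervals $[t-1,t]$, together with (\ref{R bounds}) and Lemma \ref{compact}, bounds $\nu$ over $B$ uniformly for $t$ large. As $B$ is arbitrary, Proposition \ref{prop curvature} bounds the second fundamental form in the same way. So the convergence holds in $C^1_{loc}$, and Proposition \ref{prop lower 2} gives a positive lower bound for $F$ over $B$, uniformly for $t$ large. The equation is thus locally uniformly parabolic and concave. The interior estimates of Krylov \cite{Kr} and Schauder theory bound all derivatives, and (i) follows.\qed

\subsection{Proof of Corollary \ref{cor}}
Let $O\in D_\varphi$ with $\tau=\tau(O,\Sigma_0)>0$. By Lemma \ref{compact}, this distance is attained. At a maximum point $\kappa_i\leq1/\tau$, and so $\lambda\leq r_n/\tau$. Thus
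$$\tau(D_\varphi,\Sigma_0)\leq r_n/\lambda.$$
As above, this forces $E_\varphi$ to have at least two points. Suppose that it has exactly two, and choose a frame in which $V_\varphi=|x_1|$. The function $\lambda u_0(x/\lambda)$ satisfies $F\geq1$. Proposition \ref{limsup}, applied to this function viewed as a constant family, shows that it lies below every $v_\eps$ in (\ref{wedge barrier}). Hence it lies below $|x_1|$, which contradicts Lemma \ref{compact}. So $E_\varphi$ has at least three points. We conclude by Lemma \ref{three planes} and Theorems \ref{thm existence} and \ref{thm convergence}.\qed

\section{The local $C^0$ and $C^1$ estimates}\label{sec C1}

In this section and the next, $u$ is a solution on $[0,T)$ which is fixed at infinity, and smooth and admissible up to $t=0$. We assume that $u\geq\ul u$, and we take $\eta$, $\cK$ and $c_0$ from Lemma \ref{eta}. We set $\eta_1=\max_\cK\eta$. The maximum principle is only applied on compact sets.

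\subsection{The distance to the boundary of the domain of dependence}

\begin{proposition}\label{prop distance}
Suppose that $x_{n+1}-V_\varphi(x)\geq c>0$ on $\Sigma_0\cap\cK$. Then
$$x_{n+1}-V_\varphi(x)\geq\eps\,\eta^\beta\quad\mbox{on }\Sigma_t\cap\cK\mbox{ for all }t,$$
where $\beta$ and $\eps>0$ depend only on $c$, $c_0$ and $\eta_1$.
\end{proposition}
\begin{proof}
Fix $y\in E_\varphi$ and let $p=x_{n+1}-x\cdot y+\varphi(y)$. This function is positive on $\Sigma_t$. Its gradient in $\R^{n,1}$ is lightlike, so $|\nabla p|=dp(N)\geq1/2\nu$. By (\ref{ev f}), $\cP p=-|\nabla p|$.

Let $\beta=1+9\eta_1/c_0$. On a compact time interval $[0,T']$, the function $\log p-\beta\log\eta$ attains its minimum at a point where $\eta>0$. If this happens at $t=0$, we are done. Otherwise we have $\nabla p/p=\beta\nabla\eta/\eta$ there, and by (\ref{ev eta})
$$0\geq\frac\eta\beta\,\cP(\log p-\beta\log\eta)\geq-|\nabla\eta|+(\beta-1)\frac{F^{11}|\nabla\eta|^2}{\eta}+c_0\cT+d\eta(N).$$
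Since $F^{11}\cT\geq1/4$, the two middle terms add up to at least $3|\nabla\eta|$. By (\ref{eta1}) we get $|\nabla\eta|\leq2$, and then $\nu\leq16$. Therefore
$$p=\frac{\eta\,|\nabla p|}{\beta\,|\nabla\eta|}\geq\frac{\eta}{64\beta}$$
at the minimum point. This bounds $p/\eta^\beta$ from below, independently of $y$ and $T'$.
\end{proof}

\subsection{The gradient estimate}

\begin{proposition}\label{prop gradient}
Let $O\in D_\varphi$, $t>0$ and $\sigma>0$ be such that $O+\sigma e_{n+1}\in\Sigma_t$. Let $R=\sup_{t'\leq t}\tau(O,\Sigma_{t'})$. Then, at this point of $\Sigma_t$,
$$\nu\leq\sqrt n\,\Big(\frac R\sigma\Big)^{4n+1}\sqrt{1+\frac{R^2}{t}}.$$
\end{proposition}
\begin{proof}
We use $\rho$ and $s$ as in (\ref{ev s}). On $J^+(O)$ we have $0\leq\rho\leq R^2$ and $s\geq\sqrt\rho$. By Lemma \ref{future}, the function $\sqrt{t'}\,s\,\rho^{2n}$ attains its maximum over $J^+(O)\cap\Sigma_{t'}$, $t'\leq t$, at a point where $\rho>0$ and $t'>0$. We claim that
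\begin{equation}\label{claim s}
t's^2\leq n\,(t'\rho+\rho^2)
\end{equation}
there. This implies the proposition, because $s=\sigma\nu$ and $\rho=\sigma^2$ at $O+\sigma e_{n+1}$.

If $X^\top=0$, then $s^2=\rho$ and (\ref{claim s}) holds. Otherwise, the vanishing of the gradient gives $h(X^\top)=-(4ns/\rho)X^\top$. So we may take $X^\top$ parallel to a principal direction $e_m$, with
$$\kappa_m=-4ns/\rho<0,\qquad F^{mm}\geq H/2F\geq\cT/n.$$
Since $|X^\top|\leq s$, the inequality $\cP\log(\sqrt{t'}s\rho^{2n})\geq0$ and (\ref{ev s}) give
\begin{equation}\label{max s}
Q-F^{mm}\kappa_m^2\leq\frac{2F}{s}+\frac{4n\cT}{\rho}+\frac1{2n}F^{mm}\kappa_m^2+\frac1{2t'}.
\end{equation}
On the other hand, $\sum_{i\neq m}F^{ii}\kappa_i=F+F^{mm}|\kappa_m|$. By the Cauchy--Schwarz inequality,
$$Q-F^{mm}\kappa_m^2\geq\frac{(F+F^{mm}|\kappa_m|)^2}{\cT}\geq\frac2nF|\kappa_m|+\frac1nF^{mm}\kappa_m^2.$$
As $s^2\geq\rho$, we have $\frac2nF|\kappa_m|\geq8F/s$. So (\ref{max s}) implies
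$$\frac{8\,\cT s^2}{\rho^2}\leq\frac1{2n}F^{mm}\kappa_m^2\leq\frac{4n\cT}{\rho}+\frac1{2t'},$$
and (\ref{claim s}) follows from $\cT\geq1$.
\end{proof}

\section{The local $C^2$ estimate and the lower bounds on the curvature}\label{sec C2}

\subsection{The second fundamental form}

\begin{proposition}\label{prop curvature}
Suppose that $\nu\leq\nu_0$ on $\Sigma_t\cap\cK$ for $t_1\leq t\leq t_2$. There are constants $\beta$ and $C$, depending only on $n$, $\nu_0$, $c_0$ and $\eta_1$, such that
$$\eta^\beta\kappa_1\leq C\Big(1+\frac1{t_2-t_1}\Big)\quad\mbox{on }\Sigma_{t_2}\cap\cK.$$
\end{proposition}
\begin{proof}
Let $\beta=2+8\eta_1/c_0$. Consider a maximum point of $(t-t_1)\eta^\beta\kappa_1$; it has $\eta>0$ and $t>t_1$. Choose normal coordinates there in which $h$ is diagonal and $h_{11}=\kappa_1$. We may replace $\kappa_1$ by the smooth function $h_{11}/g_{11}$, which is not larger, and which satisfies (\ref{ev h}) with $i=j=1$ at this point. We get $\nabla_ih_{11}/\kappa_1=-\beta\eta_i/\eta$. Using (\ref{alg3}), the Codazzi equations and (\ref{ev eta}), we also get
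\begin{equation}\label{max kappa}
Q+\frac{\beta c_0\cT}{\eta}\leq\kappa_1+\frac{2\beta\nu_0}{\eta}+\frac1{t-t_1}+\mathcal E,
\end{equation}
where
$$\mathcal E=\Big(1+\frac1\beta\Big)\sum_iF^{ii}\frac{(\nabla_ih_{11})^2}{\kappa_1^2}-\frac1{F\kappa_1}\sum_{i\geq2}(\nabla_ih_{11})^2.$$
Note that $|\nabla_ih_{11}|/\kappa_1\leq2\beta\nu_0/\eta$, by (\ref{eta1}). We claim that $\mathcal E\leq Q/2$ if $\eta\kappa_1$ is larger than a controlled constant.

Suppose first that $|\kappa_i|\geq\kappa_1/4n$ for some $i\geq2$. By (\ref{alg1}), $Q\geq F^{22}\kappa_1^2/16n^2\geq\cT\kappa_1^2/64n^3$. Since $\mathcal E\leq6\beta^2\nu_0^2\cT/\eta^2$, the claim follows.

Otherwise $H-\kappa_i\leq\frac54\kappa_1$ for $i\geq2$, and so $(1+1/\beta)F^{ii}\leq\frac{15}{16}\kappa_1/F$. The terms of $\mathcal E$ with $i\geq2$ then have a nonpositive sum, and $\mathcal E\leq6\beta^2\nu_0^2F^{11}/\eta^2$. The claim follows from $Q\geq F^{11}\kappa_1^2$.

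By (\ref{alg2}) and the choice of $\beta$,
$$\frac Q2+\frac{\beta c_0\cT}{\eta}\geq H\sqrt{\frac{\beta c_0}{2\eta}}\geq2\kappa_1.$$
So at the maximum point either $\eta\kappa_1$ is bounded, or (\ref{max kappa}) gives $\kappa_1\leq2\beta\nu_0/\eta+1/(t-t_1)$. In both cases $(t-t_1)\eta^\beta\kappa_1\leq C(1+t_2-t_1)$.
\end{proof}

Since $|\kappa_i|<H\leq n\kappa_1$, this bounds the whole second fundamental form.

\subsection{The lower bound in finite time}

\begin{proposition}\label{prop lower 1}
Let $\eps>0$ be such that $\eps\eta_1<1$ and $\eps\eta_1\leq F$ on $\Sigma_0\cap\cK$. Then
$$F\geq\eps\,(\eta-2t\nu)\quad\mbox{on }\Sigma_t\cap\cK\mbox{ for all }t.$$
\end{proposition}
\begin{proof}
The function $\Theta=F-\eps(\eta-2t\nu)$ is nonnegative at $t=0$ and where $\eta=0$. By (\ref{ev F}), $(\cP+Q)F=Q$ and $(\cP+Q)(t\nu)=\nu$. With (\ref{ev eta}), this gives
$$(\cP+Q)\Theta\geq Q(1-\eps\eta)>0.$$
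So $\Theta$ has no negative minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
All constants below are uniform in $u\in\cU$. Let $B$ be a ball. By (a), (b) and (\ref{R bounds}), the graphs over $B$, for $t\in[0,T)$, lie in a fixed compact set $K_0$. Apply Lemma \ref{eta} with $M=1$. Proposition \ref{prop distance} and (b) give $u-V^u\geq2\sigma>0$ on $B\times[0,T)$.

Apply Proposition \ref{prop gradient} with $O=(x,u(x,t)-\sigma)$. The number $R$ is bounded by (c) and (\ref{R bounds}). So $\nu$ is bounded on $B\times[t_1,T)$, say by $\nu_0$. This holds for every ball and every $t_1>0$, hence also over the projection of $\cK$. Proposition \ref{prop curvature} then bounds the second fundamental form on $B\times[t_1,T)$.

Now apply Lemma \ref{eta} again, with $M=2T\nu_0+1$. Proposition \ref{prop lower 1} and (b) give a positive lower bound for $F$ on $B\times[t_1,T)$.

The curvature thus stays in a compact subset of $\Gamma$, and the equation is uniformly parabolic and concave in $D^2u$. The interior estimates of Krylov \cite{Kr} and Schauder theory complete the proof.
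\end{proof}

\subsection{The lower bound for large time}

\begin{proposition}\label{prop lower 2}
Suppose that $T=+\infty$, and that $u(\cdot,t)$ converges in $C^1_{loc}$ to a smooth spacelike function $u_\infty$. Then, on each ball, $F$ has a positive lower bound for large $t$.
\end{proposition}
\begin{proof}
Choose $\eta$ with $\eta\geq1$ on the graphs over the ball, for all large $t$. By Sard's theorem, after adding a constant to $\eta$, we may assume that $0$ is a regular value of $\eta$ on $\graph u_\infty$. By the $C^1$ convergence there are $t_1$, $\nu_0$ and $c>0$ such that
\begin{equation}\label{regular}
\nu\leq\nu_0\quad\mbox{and}\quad\eta+|\nabla\eta|^2\geq c\qquad\mbox{on }\Sigma_t\cap\cK\mbox{ for }t\geq t_1.
\end{equation}
Let $s=-\langle X,N\rangle$. On these sets $|s|\leq C$ and $F^{ij}s_is_j\leq CQ$, with $C$ independent of $t$. For a large constant $A$, consider
$$\Theta=\log F-4\log\eta-As.$$
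Suppose that its minimum over $t_1\leq t\leq t_2$ is attained at a time $t>t_1$. There $\nabla\log F=4\nabla\eta/\eta+A\nabla s$, so that
$$F^{ij}(\log F)_i(\log F)_j\geq8F^{ij}\eta_i\eta_j/\eta^2-CA^2Q.$$
By (\ref{ev F}), (\ref{ev s}) and (\ref{ev eta}),
$$0\geq\cP\Theta\geq Q\Big(\frac1F-1-CA-CA^2\Big)+\frac{4F^{11}|\nabla\eta|^2}{\eta^2}+\frac4\eta(c_0\cT-2\nu_0)+A(1-2F).$$
Suppose that $F\leq F_*=\min\big(1/4,(1+CA+CA^2)^{-1}\big)$ at this point. Using $F^{11}\cT\geq1/4$, we obtain
$$|\nabla\eta|\sqrt{c_0/\eta}+A\eta/8\leq2\nu_0.$$
Hence $\eta+|\nabla\eta|^2\leq16\nu_0(1+4\nu_0^2/c_0)/A$, which contradicts (\ref{regular}) if $A$ is fixed large enough. So $F>F_*$ at the minimum point. Since $\Theta$ is also bounded below at time $t_1$, it has a lower bound independent of $t_2$.
\end{proof}

\appendix
\section{}

\begin{lemma}\label{gluing}
Let $v_1,v_2$ be smooth admissible functions on $\R^n$ such that $\{v_1\geq v_2-\eps\}$ is compact for some $\eps>0$. For every small $\eps>0$ there is a smooth admissible function $v$ with $0\leq v-\max(v_1,v_2)\leq\eps$, and $v=\max(v_1,v_2)$ where $|v_1-v_2|\geq\eps$.
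\end{lemma}
\begin{proof}
Let $m$ be a smooth convex function with $m(s)=\max(s,0)$ for $|s|\geq1$, and $m''>0$ on $(-1,1)$. Set $v=v_2+\eps\,m((v_1-v_2)/\eps)$. With $\theta=m'\in[0,1]$ and $e=dv_1-dv_2$,
$$Dv=\theta Dv_1+(1-\theta)Dv_2,\qquad D^2v=M+\frac{m''}{\eps}\,e\otimes e,\qquad M=\theta D^2v_1+(1-\theta)D^2v_2.$$
So $v$ is spacelike. Suppose that it fails to be admissible at points $x_\eps$, along a sequence $\eps\to0$. We may assume that $x_\eps\to x_0$ and $\theta\to\theta_0$. Let $g$ be the limit of the metrics $dx^2-dv^2$ at $x_\eps$.

If $\theta_0\in\{0,1\}$ or $e(x_0)=0$, the limit of $M$ lies in the open convex cone $\Gamma$ defined by $g$. Since $m''\geq0$, this is a contradiction.

Otherwise $m''/\eps\to+\infty$ and $e(x_0)\neq0$. On $\ker e(x_0)$ the metrics induced by $v_1$ and $v_2$ agree with $g$. An element of $\Gamma$ has positive trace on every hyperplane, so the limit of $M$ has positive trace on $\ker e(x_0)$. Now, with respect to any metric,
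$$H_2(M+\Lambda\,e\otimes e)=H_2(M)+\Lambda|e|^2\operatorname{tr}\big(M|_{\ker e}\big).$$
So $H_1[v]$ and $H_2[v]$ tend to $+\infty$ at $x_\eps$, again a contradiction.
\end{proof}

\begin{example}\label{ex collapse}
Let $n\geq4$ and $q=1+x_2^2+\dots+x_n^2$. Set
$$u_0=\sqrt{x_1^2+\rho^2},\qquad\rho=1-\eps q^{-1/4}.$$
Since $n-1\geq3$, we have $\Delta\rho\geq c\,\eps q^{-5/4}$, while $|D^2\rho|\leq C\eps q^{-5/4}$ and $|D\rho|\leq C\eps$. By (\ref{boost}), $u_0$ is admissible for $\eps$ small. Here $V_\varphi=|x_1|$. For $t<1$, the function $v=\sqrt{x_1^2+(1-t)^2}$ solves the equation with $H_2=0$, and $v(\cdot,0)\geq u_0$. By Proposition \ref{comparison}, a solution $u$ fixed at infinity satisfies $|x_1|<u\leq v$. It therefore cannot exist beyond $t=1$.
\end{example}

\begin{example}\label{ex translator}
Let $u_0$ be a function of $r=|x|$, and set $w=u_0'/\sqrt{1-u_0'^2}$. Its principal curvatures are $w'$ and $w/r$. So $u_0+t$ solves (\ref{flow}) when
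$$(r^{n-2}w^2)'=\frac{2}{n-1}\,r^{n-1}\big(1+\sqrt{1+w^2}\big)^2.$$
Writing $w^2=\sigma f(\sigma)$ with $\sigma=r^2$, this becomes
$$2\sigma f'+nf=\frac2{n-1}\big(1+\sqrt{1+\sigma f}\big)^2.$$
By the Briot--Bouquet theorem, there is an analytic solution near $\sigma=0$, with $f(0)=8/(n(n-1))$. It stays positive, and it extends to all $\sigma\geq0$ because the right side grows linearly in $f$. We obtain a smooth admissible function $u_0$ satisfying (\ref{P}). Since $(r^{n-2}w^2)'\geq\frac{2r}{n-1}\,r^{n-2}w^2$, the function $1-u_0'$ is integrable, and $\varphi$ is a finite constant. The solution $u_0+t$ has null support function $\varphi-t$. It thus differs from the solution of Theorem \ref{thm existence}, which converges to a hyperboloid.
\end{example}

\end{document}
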